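# A short proof of the merging–testing dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pomatto, Al-Najjar and Sandroni proved that if an expert may announce any strongly nonatomic finitely additive probability, then every test that passes the truth can be manipulated. They also proved that a nonmanipulable test exists if announcements must have the Blackwell–Dubins merging property. We give a short proof of both statements at full strength. Beyond elementary calculus, it uses only the minimax theorem for finite matrices and Tychonoff's theorem. The main idea is to work with the probabilities under which the long-run frequency of an outcome is uniformly distributed. We also give an elementary proof of their characterization of the Blackwell–Dubins property.

## 1. The theorem

Let $X$ be a metric space of outcomes containing two distinct points, called $0$ and $1$. The main case is $X=\{0,1\}$. Give the space of paths $\Omega=X^{\mathbb N}$ the product topology, and let $\Sigma$ be any $\sigma$-algebra of *events* containing the open sets. The *cylinder* $\omega^t$ is the set of paths that agree with $\omega$ in the first $t$ coordinates, with $\omega^0=\Omega$.

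A *probability* is a finitely additive probability on $\Sigma$. An *opinion* is a strongly nonatomic probability $P$: for every event $E$ and every $\alpha\in[0,1]$, some event $F\subseteq E$ has $P(F)=\alpha P(E)$.

A *test* assigns to each opinion $P$ an open set $T(P)$, the set of paths on which $P$ is rejected. A *strategy* $\zeta$ is a finitely supported distribution on opinions.

Write $Q\ll P$ if $P(E_n)\to0$ implies $Q(E_n)\to0$. When $X$ is countable and discrete and $Q\ll P$, say that $P$ *merges with* $Q$ if, for every $\eta>0$,

$$
Q\Big\{\omega:\ Q(\omega^t)>0,\ \ \sup_{E\in\Sigma}\big|P(E\mid\omega^t)-Q(E\mid\omega^t)\big|>\eta\Big\}\longrightarrow0\qquad(t\to\infty).
\tag{1}
$$

The probability $P$ has the *Blackwell–Dubins property*, named after [2], if it merges with every probability $Q\ll P$.

**Theorem 1** (Pomatto, Al-Najjar and Sandroni [1]).

**(a)** *Let $\varepsilon\in[0,1)$, and let $T$ be a test with $P(T(P))\le\varepsilon$ for every opinion $P$. For every $\delta>0$ there is a strategy $\zeta$ such that*

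$$
\zeta\{P:\omega\notin T(P)\}\ge1-\varepsilon-\delta\qquad\text{for every }\omega\in\Omega .
$$

**(b)** *Let $X$ be finite or countably infinite, with the discrete topology, and let $\varepsilon\in(0,1]$. There is a test $T$ such that*

- *$P(T(P))\le\varepsilon$ for every opinion $P$ with the Blackwell–Dubins property, and*
- *for every strategy $\zeta$ there is a cylinder $C$ with $\zeta\{P:\omega\notin T(P)\}=0$ for all $\omega\in C$.*

For $X=\{0,1\}$, these are the main results of [1], its Theorems 2 and 3. The extensions to infinite $X$, Theorems 5 and 6 of [1], are phrased there in terms of conditional opinions. We deduce that form in Section 5.

## 2. Previous proofs and what is new

The simplest earlier proofs I know are those in [1]. Later papers on testing [3, 4] and on finitely additive learning [5, 6] treat neighbouring questions.

**Part (a).** The use of minimax to pass a test goes back to Hart [7] for calibration and to Sandroni [8] for general tests. The particular difficulty here is that the set of opinions is not compact.

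The proof in [1] therefore applies Fan's minimax theorem [9] to the compact set of all probabilities. It returns to opinions through a domination theorem [1, Theorem 14]: every probability is dominated on open sets by an opinion. The proof of the domination theorem uses:

- the Sobczyk–Hammer decomposition [10];
- an inductively constructed sequence of disjoint dense sets, with an ultrafilter on each;
- integration against a strongly continuous finitely additive probability on $\mathbb N$;
- the theorem that strong continuity implies strong nonatomicity on a $\sigma$-algebra [11].

Our proof removes the domination theorem together with this machinery. We keep the idea of spreading mass over disjoint dense sets, but take them to be the level sets of one explicit function, and we prescribe the distribution of that function. This condition survives limits, and it gives strong nonatomicity by the intermediate value theorem. That observation is the main contribution of this paper.

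The proof also gives slightly more. It does not need $X$ to be separable, as [1] does. It uses the bound $P(T(P))\le\varepsilon$ only on one explicit compact convex class of opinions, and the strategy it yields is supported on that class.

**Part (b).** There are two proofs in [1]. The proof of Theorem 3 goes through an extreme-point characterization, the Blackwell–Dubins theorem and Plachky's theorem [12]. The proof of Theorem 6 is simpler: it bisects a sufficiently late cylinder, conditions on one half, and estimates the errors at later times. We follow the plan of this second proof and use its test. The simplification is that a pigeonhole argument replaces the choice of a late cylinder and all the error estimates.

**The characterization.** Theorem 1 does not need the extreme-point characterization [1, Theorem 8]. Since [1] calls it the main result on merging, we reprove it in Section 6, without the theorems of Blackwell–Dubins, Plachky or Carathéodory.

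**Results quoted.** We use two textbook theorems.

- *Von Neumann's minimax theorem* [13]. For a finite real matrix $A$, we have $\min_x\max_y x^{\mathsf T}Ay=\max_y\min_x x^{\mathsf T}Ay$, where $x$ and $y$ range over probability vectors.
- *Tychonoff's theorem.* The product space $[0,1]^\Sigma$ is compact.

The probabilities form a closed subset of $[0,1]^\Sigma$, since they are defined by linear equations that each involve finitely many coordinates.

## 3. Proof of Theorem 1(a)

Consider the Borel function

$$
f(\omega)=\limsup_{t\to\infty}\frac{\#\{i\le t:\omega_i=1\}}{t}.
$$

It takes every value $\theta\in[0,1]$ on every nonempty open set. Indeed, keep a long enough initial segment of a path in that set, and continue with $\omega_i=\lfloor i\theta\rfloor-\lfloor(i-1)\theta\rfloor$.

Call a probability $P$ *uniform* if $P(f\le s)=s$ for all $s\in[0,1]$.

**Step 1: uniform probabilities are opinions.** Let $P$ be uniform and let $E$ be an event. The function $\varphi(s)=P(E\cap\{f\le s\})$ satisfies $\varphi(0)=0$, $\varphi(1)=P(E)$, and

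$$
0\le\varphi(s')-\varphi(s)\le P(s<f\le s')=s'-s\qquad(s\le s').
$$

So $\varphi$ is continuous and takes every value in $[0,P(E)]$.

**Step 2: finitely many opinions.** Put $c=\varepsilon+\delta$. Suppose, for a contradiction, that every strategy supported on uniform probabilities is rejected with probability greater than $c$ on some path.

For a finite set $S$ of uniform probabilities and an integer $n\ge1$, let $K(S,n)$ be the set of probabilities $\mu$ such that

$$
\mu(T(Q))\ge c\quad\text{for all }Q\in S,
\qquad
|\mu(f\le s)-s|\le\frac1n\quad\text{for all }s\in[0,1].
$$

We claim that $K(S,n)$ is nonempty.

The matrix $\big(\mathbf 1_{T(Q)}(\omega)\big)_{Q\in S,\ \omega\in\Omega}$ has only finitely many distinct columns. By our supposition and the minimax theorem, there is a finitely supported distribution $\nu$ on paths with $\nu(T(Q))\ge c$ for all $Q\in S$. (If $S$ is empty, take any point mass.)

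For each atom $\omega$ of $\nu$, intersect those sets $T(Q)$, $Q\in S$, that contain $\omega$, taking $\Omega$ if there are none. This gives a nonempty open set. Choose $n$ paths in it on which $f$ takes the values $\frac1n,\frac2n,\dots,\frac nn$, and move the mass of $\omega$ to these paths in equal parts.

No mass leaves any $T(Q)$ with $Q\in S$, and the resulting probability $\mu$ has $\mu(f\le s)=\lfloor ns\rfloor/n$. Hence $\mu\in K(S,n)$.

**Step 3: compactness.** The sets $K(S,n)$ are closed in $[0,1]^\Sigma$. They have the finite intersection property, because

$$
K(S,n)\cap K(S',n')\supseteq K\big(S\cup S',\max(n,n')\big).
$$

So some probability $P$ belongs to all of them. This $P$ is uniform, and $P(T(Q))\ge c$ for every uniform $Q$. Taking $Q=P$ gives $P(T(P))\ge c>\varepsilon$. By Step 1, this contradicts the hypothesis on $T$. ∎

## 4. Proof of Theorem 1(b)

Fix a path $\omega$. We claim that $P(\omega^t)\to0$ for every opinion $P$ with the Blackwell–Dubins property.

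If not, there is $a>0$ with $P(\omega^t)\ge a$ for all $t$. Choose an integer $n\ge2/a$, and partition $\Omega$ into $n$ events of probability $1/n$. For each $t$, some piece $F$ satisfies $P(F\cap\omega^t)\ge a/n$. One piece $F$ does so for infinitely many $t$, and hence for all $t$, since the cylinders decrease.

Let $Q=P(\cdot\mid F)$. Then $Q\le nP$, so $Q\ll P$. For every $t$,

$$
Q(\omega^t)\ge a,\qquad Q(F\mid\omega^t)=1,\qquad P(F\mid\omega^t)\le\frac1{na}\le\frac12 .
$$

Thus $P$ does not merge with $Q$, a contradiction. This proves the claim.

Now let $T(P)=\omega^t$ for the least $t$ with $P(\omega^t)\le\varepsilon$, and let $T(P)=\Omega$ if there is no such $t$. By the claim, $P(T(P))\le\varepsilon$ for every opinion with the Blackwell–Dubins property. The sets $T(P)$ are nested cylinders. Among the finitely many that arise from the support of a strategy there is a smallest, and on it every opinion in the support is rejected. ∎

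The proof of Theorem 1 is complete. The remaining sections are supplements.

## 5. Conditional opinions

In Theorems 5 and 6 of [1], the expert announces a *conditional probability*. This is a family of probabilities $P(\cdot\mid C)$, one for each cylinder $C$, such that $P(C\mid C)=1$ and

$$
P(E\cap\omega^{t+n}\mid\omega^t)=P(E\mid\omega^{t+n})\,P(\omega^{t+n}\mid\omega^t)\qquad(t,n\ge0).
\tag{2}
$$

It is a *conditional opinion* if $P(\cdot\mid\Omega)$ is an opinion. Tests and strategies are now defined on conditional opinions, and the error of a test at $P$ is $P(T(P)\mid\Omega)$. Both parts of Theorem 1 carry over.

**Part (a).** Every opinion $P$ extends to a conditional opinion $P^*$, as follows. Put $P^*(\cdot\mid\Omega)=P$. Obtain $P^*(\cdot\mid\omega^{t+1})$ by conditioning $P^*(\cdot\mid\omega^t)$ on $\omega^{t+1}$ if $P^*(\omega^{t+1}\mid\omega^t)>0$. Otherwise take the point mass at $(\omega_1,\dots,\omega_{t+1},0,0,\dots)$.

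In both cases (2) holds for $n\le1$. Iterating gives

$$
P^*(E\cap\omega^{t+n}\mid\omega^t)=P^*(E\mid\omega^{t+n})\prod_{i=t}^{t+n-1}P^*(\omega^{i+1}\mid\omega^i).
$$

Taking $E=\Omega$ identifies the product as $P^*(\omega^{t+n}\mid\omega^t)$, which proves (2). Applying Theorem 1(a) to the test $P\mapsto T(P^*)$ gives [1, Theorem 5].

**Part (b).** In [1], a conditional opinion $P$ has the Blackwell–Dubins property if every $Q\ll P(\cdot\mid\Omega)$ extends to a conditional probability for which (1) holds without the restriction $Q(\omega^t)>0$.

By (2), conditionals on cylinders of positive probability are the usual ratios. So this property implies that $P(\cdot\mid\Omega)$ has the Blackwell–Dubins property of Section 1. Applying the test of Section 4 to $P(\cdot\mid\Omega)$ gives [1, Theorem 6]. ∎

## 6. The characterization of merging

**Theorem 2** ([1, Theorem 8]). *Let $X$ be finite and let $P$ be a probability. The following are equivalent.*

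1. *$P$ is an extreme point of the set of probabilities that agree with $P$ on cylinders.*
2. *$P$ has the Blackwell–Dubins property.*
3. *Whenever $P=\alpha Q+(1-\alpha)Q'$ for probabilities $Q,Q'$ and $0<\alpha<1$, $P$ merges with both $Q$ and $Q'$.*

The proof combines two classical devices, both written out below. One is the orthogonality of martingale increments. The other is the perturbation of an extreme point by a dominated signed measure, as in Douglas [14].

**Proof.** A *charge* is a finitely additive function $\Sigma\to[0,\infty)$. For a set function $\nu$, write $\|\nu\|=\sup_E|\nu(E)|$. If a charge $R$ vanishes on $P$-null events, put

$$
R_t(E)=\sum_C R(C)\,P(E\mid C),
$$

where $C$ runs over the cylinders of length $t$ with $P(C)>0$. The charge $R_t$ agrees with $R$ on cylinders of length at most $t$.

For a probability $Q\ll P$, summing over the cylinders of length $t$ with $Q(C)>0$ gives

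$$
Q(E)-Q_t(E)=\sum_C Q(C)\big[Q(E\mid C)-P(E\mid C)\big].
$$

The sets $E\cap C$ can be chosen independently, and complementing within $C$ reverses the sign of its term. Hence

$$
\|Q-Q_t\|=\sum_C Q(C)\,\|Q(\cdot\mid C)-P(\cdot\mid C)\|.
$$

The right side is the $Q$-mean of the supremum in (1), which lies in $[0,1]$. Therefore

$$
P\text{ merges with }Q\iff\|Q-Q_t\|\to0 .
\tag{3}
$$

**2 ⇒ 3.** We have $Q\le P/\alpha$ and $Q'\le P/(1-\alpha)$, so $Q\ll P$ and $Q'\ll P$.

**3 ⇒ 1.** Suppose $P=\alpha Q+(1-\alpha)Q'$ with $0<\alpha<1$, where $Q$ and $Q'$ agree with $P$ on cylinders. Then $Q_t=P$ for all $t$, so (3) gives $Q=P$. Likewise $Q'=P$.

**1 ⇒ 2.** First let $R$ be a charge with $R\le kP$ for some $k>0$. We show that $\|R-R_t\|\to0$.

Let $h_t$ equal $R(C)/P(C)$ on each cylinder $C$ of length $t$, with $0/0=0$. Then $0\le h_t\le k$ and $R_t(E)=\int_E h_t\,dP$. All integrals here are finite sums. For $s\le t$ we have $\int h_sh_t\,dP=\int h_s^2\,dP$, so the Cauchy–Schwarz inequality gives

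$$
\|R_t-R_s\|^2\le\int(h_t-h_s)^2\,dP=\int h_t^2\,dP-\int h_s^2\,dP .
$$

The numbers $\int h_t^2\,dP$ are thus nondecreasing, and they are at most $k^2$. So $R_t$ converges uniformly on $\Sigma$ to a charge $R'\le kP$ that agrees with $R$ on cylinders.

Both $P+(R-R')/k$ and $P-(R-R')/k$ are therefore probabilities that agree with $P$ on cylinders. Extremality gives $R'=R$, as required.

Now let $Q\ll P$ be any probability. For $k\ge1$, truncate it by setting

$$
R(E)=\inf_{A\in\Sigma}\big[Q(E\setminus A)+kP(E\cap A)\big].
$$

This is additive, because $A$ can be chosen independently on disjoint events. Taking $A=\varnothing$ and $A=\Omega$ shows that $R\le Q$ and $R\le kP$. The charges $Q-R$ and $Q_t-R_t=(Q-R)_t$ have the same total mass

$$
m_k=\sup_A\big[Q(A)-kP(A)\big]\le\sup\{Q(A):P(A)\le1/k\}.
$$

They therefore differ by at most $m_k$ on any event, so

$$
\limsup_{t\to\infty}\|Q-Q_t\|\le\lim_{t\to\infty}\|R-R_t\|+m_k=m_k .
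$$

Since $Q\ll P$, we have $m_k\to0$ as $k\to\infty$. By (3), $P$ merges with $Q$. ∎
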